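\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Orear Fall-off and Its Breakdown in the\\ Soliton Model of the Nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the soliton description of high energy elastic $pp$ scattering, the Orear
fall-off $e^{-a\sqrt{|t|}}$ has been an input, and the point where it gives
way to a power law has been estimated on dimensional grounds. Both are derived
here from the static field equations of the $\sigma$-model with an $\omega$
meson. If the condensate is uniform, the Orear law holds asymptotically, and
we obtain its prefactor and normalization. It necessarily carries undamped
oscillations, which persist to all orders of eikonal $\omega$ exchange. If the
scalar field vanishes in a core of radius $R$, the form factor obeys no
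exponential bound. A small sharp core acts as a point baryonic charge of order
$R^3$. The single exchange cross section then turns from an exponential to a
power at $\sqrt{|t|}\simeq(12/a)\ln(1/R)$, rather than at $1/R$.
\end{abstract}

Since the sixties it has been known that, beyond the diffraction peak, the
elastic $pp$ cross section falls roughly as $e^{-aQ}$, where
$Q=\sqrt{|t|}$~$^{1)}$. This Orear law has been attributed to
unitarity$^{2)}$, to multiple reggeon exchange$^{3)}$, and to the structure of
the nucleon itself. The last view is that of Islam$^{4)}$. For him the nucleon
is a topological soliton lying in a $q\bar q$ condensate, and the Orear region
reflects $\omega$ exchange between two distributions of baryonic charge. He
proposed that the scalar field $\zeta$ of the condensate vanishes in a core
$r<R$, and that this shows itself as a change to a power fall-off at
$Q\simeq1/R$. From a flattening of the ISR data near $Q=3$ GeV he inferred
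$R\simeq0.07$ fm. Our purpose is to derive the exponential regime, the power
regime and the passage between them from the field equations. The qualitative
signal proposed in Ref.~4 will be proved, while the form of both regimes and
the relation between $R$ and the crossover will come out differently.

We begin with what is known. In the analyses of Islam and his
collaborators$^{5)}$, the squared $\omega NN$ form factor is chosen as
$F^2=\beta\sqrt{m^2+Q^2}\,K_1(\beta\sqrt{m^2+Q^2})$ so as to reproduce the
Orear law, and the pion profile is then deduced from it. The large $|t|$ tail,
$t^{-10}$ in Ref.~4, is supplied by a separate quark-quark amplitude. Form
factors of actual soliton solutions have been computed numerically$^{6)}$, and
so have solitons with a nonvanishing scalar field$^{7)}$. It is also understood
that a smooth soliton has a form factor falling faster than any power, typically
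exponentially$^{8)}$. We know of no earlier derivation of the large $Q$
asymptotics from the equations of a chiral soliton, with or without a core.

We take the pion term $\frac14\zeta^2\,{\rm tr}[\partial_\mu U\partial^\mu
U^\dagger]$ of the linear $\sigma$-model, a pion mass $\mu\ge0$, and an
$\omega$ of mass $m>0$ coupled to the topological current by
$g\,\omega_\mu B^\mu$. The $\rho$ and $a_1$ are left out. As in Ref.~4, the
profile $\zeta(r)$ is prescribed; for $\zeta\equiv f_\pi$ this is the model of
Adkins and Nappi$^{9)}$. Put $U=\exp[i\vec\tau\cdot\hat x\,(\pi-\theta(r))]$ and
$\omega_0=f_\pi w(r)$, and measure lengths in units of
$\ell=g/(2\pi^2f_\pi)$. Static solutions are the stationary points of
\begin{equation}
\int_0^\infty\! dr\left[\frac{\zeta^2}{f_\pi^2}\Big(\frac{r^2\theta'^2}{2}
+\sin^2\theta\Big)+\frac{\zeta}{f_\pi}\mu^2r^2(1+\cos\theta)
-\frac{r^2}{2}(w'^2+m^2w^2)-Nw'\right], \label{action}
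\end{equation}
where $N=\frac12\theta-\frac14\sin2\theta$. The baryon number inside radius $r$
is $2N/\pi$, and the baryon density is $B=N'/(2\pi^2r^2)$. With $p=r^2\theta'$
and $q=r^2w'$, the field equations in any region where $\zeta=f_\pi$ are
\begin{equation}
p'=\sin2\theta-\mu^2r^2\sin\theta-\frac{q\sin^2\theta}{r^2},\qquad
q'=m^2r^2w-\frac{p\sin^2\theta}{r^2}. \label{ode}
\end{equation}
By a {\em soliton} we mean a finite energy solution with $\zeta\equiv f_\pi$,
$\theta(0)=0$ and $\theta(\infty)=\pi$, for which $U$ and $\omega_0$ are smooth.
The form factor and the high energy cross section for single $\omega$ exchange
are
\begin{equation}
F(Q)=\frac2\pi\int j_0(Qr)\,dN,\qquad
\frac{d\sigma}{dt}=\frac{v^2}{4\pi},\qquad v(Q)=\frac{g^2F^2(Q)}{Q^2+m^2},
\label{born}
\end{equation}
with $j_0(x)=\sin x/x$. As in Ref.~5, $F$ is thus the Fourier transform of the
static density. Below, $C$ and $c$ denote positive constants. Our first result
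is the following.

\medskip\noindent
(I) {\em For every soliton there are a number $h>0$, a finite nonempty set of
distinct points $r_j=c_j+ih$ with $c_j>0$, and signs $\eta_j=\pm1$, such that
as $Q\to\infty$
\begin{equation}
gF(Q)=2\pi^2f_\pi\,e^{-hQ}\left[\Phi(Q)+O\Big(\frac{\ln Q}{Q}\Big)\right],\qquad
\Phi(Q)=2\sum_j\eta_j|r_j|\cos(c_jQ+\arg r_j). \label{main}
\end{equation}
The $r_j$ and $-\bar r_j$ are the singularities of the solution nearest to the
real axis in the upper half $r$-plane. Consequently
\begin{equation}
\frac{d\sigma}{dt}=\frac{4\pi^7f_\pi^4}{t^2}\,e^{-a\sqrt{|t|}}
\left[\Phi^4(Q)+o(1)\right],\qquad a=4h, \label{orear}
\end{equation}
and $F$ has infinitely many zeros, with bounded gaps between them.}
\medskip

Thus the singularities fix the slope, the frequencies, the phases up to sign,
and also the absolute size of the tail. The proof has five steps.

(1) {\em The solution is holomorphic in a strip.} Smooth solutions of analytic
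elliptic systems are analytic$^{10)}$. Hence $\theta$ and $w$ extend to an odd
and an even analytic function on the whole real axis. To control large $r$, let
$\Delta=|\theta-\pi|+|\theta'|+|w|+|w'|$. Finite energy gives
$\int_1^\infty\Delta^2dr<\infty$. Choose $x_n\in[n,n+1]$ with
$\Delta^2(x_n)\le\int_n^{n+1}\Delta^2dr$, and fix any $Y>0$. In the disc
$|r-x_n|<Y+2$, for large $n$, the first order system for
$(\theta-\pi,\theta',w,w')$ is holomorphic, with bounds independent of $n$, and
has zero as a solution. Gronwall's inequality along radii continues our
solution to this disc, with $\Delta\le C_Y\Delta(x_n)$. Now
\begin{equation}
u(r)=\frac{N'}{r}=\frac{\theta'\sin^2\theta}{r}
\end{equation}
is $O(\Delta^3)$ there. We conclude:
\begin{quote}
$(*)$ For each $Y$, the solution is holomorphic for $|\im r|\le Y$ and
$|\re r|$ large enough. There $u$ tends to zero and is integrable along
horizontal lines, uniformly in $\im r$.
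\end{quote}
So the largest strip $|\im r|<h$ in which $\theta$ and $w$ are holomorphic has
$h>0$.

(2) {\em The width $h$ is finite.} Suppose $\theta$ and $w$ are entire, and let
$Z=e^{i\theta}$, a transcendental entire function without zeros. By the lemma
on the logarithmic derivative$^{11)}$, the Nevanlinna characteristics of
$r,\theta',\theta'',\dots$ are negligible compared with that of $Z$, outside a
set of radii of finite measure. Hence $Z$ is transcendental over the field which
these functions generate. The first equation in (\ref{ode}) gives
$w'=(\sin2\theta-\mu^2r^2\sin\theta-p')/\sin^2\theta$. This is a rational
function of $Z$ over that field, bounded as $Z\to\infty$. Since
$Z'=i\theta'Z$, its derivatives have the same property. The second equation
gives
\[
\big(r^{-2}\theta'\sin^2\theta\big)'=m^2w'-\big(r^{-2}q'\big)',
\]
so the coefficient of $Z^2$ on the left must vanish. This means
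$(r^{-2}\theta'Z^2)'=0$, so that $Z^2$ is a polynomial in $r$, a contradiction.
By $(*)$ and compactness, the line $\im r=h$ therefore carries at least one
singular point, and all its singular points lie in a bounded set.

(3) {\em Growth near the edge of the strip.} We work in a rectangle
$|\re r|\le C$, $h/2\le\im r<h$, wide enough to reach all these points, and put
$d=h-\im r$. We combine two familiar devices, slowly varying auxiliary
functions and rescaling$^{12)}$. Define
\[
A=q-\tfrac14\sin2\theta,\qquad
H=p^2-q^2-2r^2\sin^2\theta-2\mu^2r^4\cos\theta+m^2r^4w^2.
\]
From (\ref{ode}),
\[
A'=m^2r^2w-\tfrac12\theta',\qquad
H'=-4r\sin^2\theta-8\mu^2r^3\cos\theta+4m^2r^3w^2.
\]
Let $K^2=1+|H|+|A|^2+|w|^2$ and $E=e^{2|\im\theta|}$. Let
$X=e^{2i\lambda\theta}$, with $\lambda=\pm1$ chosen so that $|X|=E$. The
definitions give
\begin{equation}
\sin^2\theta=-\frac X4+O(1),\qquad q=\frac{\lambda X}{8i}+O(K),\qquad
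p^2=q^2+O(E+K^2). \label{alg}
\end{equation}
In particular $|p|+|q|\le C(E+K)$, and the formulas for $A'$, $H'$ and $w'$
yield, along any path,
\begin{equation}
|dK|\le C(E+K)\,|dr|. \label{slow}
\end{equation}

We claim that $E\le C(K+1/d)$. If not, there are points $\rho_n\to r_*$ at which
$E_n/K_n\to\infty$ and $E_nd_n\to\infty$, with a common $\lambda$. Set
$r=\rho_n+s/E_n$, and divide $X,p,q,w$ by $E_n$. The rescaled equations
converge, locally uniformly in $(\ln X,p,q,w)$, to
\begin{equation}
\frac{dX}{ds}=\frac{2i\lambda Xp}{r_*^2},\qquad
\frac{dp}{ds}=\frac{qX}{4r_*^2},\qquad
\frac{dq}{ds}=\frac{pX}{4r_*^2},\qquad \frac{dw}{ds}=0. \label{limit}
\end{equation}
By (\ref{alg}), a subsequence of the data at $s=0$ converges to values with
$|X|=1$, $q=\lambda X/8i$, $p=\epsilon q$ and $w=0$, where $\epsilon=\pm1$. The
solution of (\ref{limit}) with such data is
\begin{equation}
X=-\frac{4\epsilon r_*^2}{s-s_*},\qquad q=\frac{\lambda X}{8i},\qquad
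p=\epsilon q,\qquad w=0, \label{pole}
\end{equation}
for some $s_*$. By continuous dependence, the rescaled functions $X$ converge to
(\ref{pole}) uniformly on a circle around $s_*$. But they are holomorphic for
$|s|<E_nd_n$, so their integrals over this circle vanish, whereas that of
(\ref{pole}) does not. This proves the claim. Inserting it in (\ref{slow}) and
integrating upward from $\im r=h/2$, we get, as $d\to0$,
\begin{equation}
K=O\big(\ln(1/d)\big),\qquad E=O(1/d). \label{apriori}
\end{equation}

(4) {\em All singularities on the edge have the same form.} Let $r_0$ be one of
them, and put $z=r-r_0$ and $L=\ln(1/|z|)$. At any point of the rectangle we may
rescale with $E+K$ in place of $E$, using the increment of $\theta$ as a
variable. The data and the vector field are then bounded, and Cauchy's existence
theorem continues the solution to a disc of radius $c/(E+K)$. Since $r_0$ is
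singular, $E+K\ge c/d$ on the segment $z=-id$. With (\ref{apriori}) this gives,
on that segment and for small $|z|$,
\begin{equation}
c/|z|\le E\le C/|z|,\qquad K=O(L). \label{two}
\end{equation}
By (\ref{alg}) and (\ref{two}), $p=\epsilon q+O(1)$, and the signs $\lambda$ and
$\epsilon$ are constant by continuity. Hence
$(1/X)'=-2i\lambda p/(r^2X)=-\epsilon/(4r_0^2)+O(|z|L)$. As $1/X\to0$ at $r_0$,
\begin{equation}
X=-\frac{4\epsilon r_0^2}{z}\,\big[1+O(|z|L)\big]. \label{X}
\end{equation}

Now put $z=sd$ and multiply $X,p,q,w$ by $d$. As $d\to0$, the data at $s=-i$
tend to those of (\ref{pole}) with $r_*=r_0$ and $s_*=0$. By continuous
dependence, for all small $d$ the solution extends to the region
$\frac12\le|s|\le2$, $|\arg(is)|\le3\pi/4$, and is close to (\ref{pole}) there.
It therefore extends to a sector $0<|z|<c$, $|\arg(iz)|\le3\pi/4$, in which $E$
obeys (\ref{two}). So does $K$, by (\ref{slow}) along circular arcs. The
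derivation of (\ref{X}) now applies to the whole sector, and
$u=p\sin^2\theta/r^3$ becomes
\begin{equation}
u=\frac{\eta\,r_0}{2i\,z^2}+O\Big(\frac{L}{|z|}\Big),\qquad
\eta=-\epsilon\lambda. \label{u}
\end{equation}
The sector contains the neighboring points of the line $\im r=h$. So the
singular points on this line are isolated, and finite in number. Since
$u(-\bar r)=-\overline{u(r)}$, the point $-\bar r_0$ is singular too, with sign
$-\eta$. In particular $r_0$ cannot lie on the imaginary axis. We label the
singular points $r_j$ and $r_{-j}=-\bar r_j$, with $\eta_{-j}=-\eta_j$.

(5) {\em The transform.} As $u$ is odd,
$F=(i\pi Q)^{-1}\int_{-\infty}^\infty u\,e^{iQr}dr$. Subtract from $u$ the double
poles (\ref{u}). By residues, they contribute $\sum_{\pm j}\eta_jr_je^{iQr_j}$
to $F$. For the rest we use a contour of the kind usual in singularity
analysis$^{13)}$. By $(*)$ and step (4), the path can be raised to
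$\im r=h+\delta$ for some $\delta>0$, except near each $r_j$. There it follows
the two edges of the sector and passes below $r_j$ on an arc of radius $1/Q$.
The horizontal parts of the integral are $O(e^{-(h+\delta)Q})$. By (\ref{u}),
the arcs and edges give $O(e^{-hQ}\ln Q)$. Restoring $\ell$, we obtain
(\ref{main}), and with it (\ref{orear}). Finally, $\Phi$ is a nonzero almost
periodic function of mean zero. It exceeds some $c>0$, and falls below $-c$, in
every interval of a certain fixed length. Hence $F$ changes sign in every such
interval far enough out. This proves (I).

One consequence is that the positive function $F^2$ of Ref.~5 does not belong to
any soliton of the model. It might be thought that rescattering would remove the
oscillations or change the slope. To see that it does neither, consider the
eikonal amplitude
\begin{equation}
T(Q)=i\!\int\! d^2b\;e^{i\vec Q\cdot\vec b}\big(e^{i\chi(b)}-1\big),\qquad
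\chi=-\hat v,\qquad \hat v(b)=\int\!\frac{d^2k}{(2\pi)^2}\,e^{-ibk_1}v(|k|),
\end{equation}
for which $d\sigma/dt=|T|^2/4\pi$. For $\bar pp$ one reverses the sign of $v$.

\medskip\noindent
(II) {\em For every soliton the integral for $\chi(b)$ converges absolutely for
$|\im b|\le2h$, and
\begin{equation}
T(Q)=\frac{4\pi^4f_\pi^2}{Q^2}\sum_{\pm j,\pm l}\eta_j\eta_l\,r_jr_l\,
e^{i\chi(r_j+r_l)}\,e^{iQ(r_j+r_l)}+o\big(Q^{-2}e^{-2hQ}\big). \label{eik}
\end{equation}
Hence $t^2e^{aQ}d\sigma/dt$ differs by $o(1)$ from a nonconstant finite
trigonometric sum, with the same $a=4h$ as before.}
\medskip

The argument is modeled on the theory of convolution tails$^{14)}$. Let
$W(Q)=(1+Q)^{-2}e^{-2hQ}$, so that $|v|\le CW$ by (I), and take $\vec Q=(Q,0)$.
In the half plane $|k|\le|\vec Q-\vec k|$ we have $|\vec Q-\vec k|\ge Q/2$ and
$|\vec Q-\vec k|\ge Q-k_1$. Therefore
\begin{equation}
\frac{W(|k|)\,W(|\vec Q-\vec k|)}{W(Q)}\le\frac{4\,e^{-2h(|k|-k_1)}}{(1+|k|)^2}.
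\label{dom}
\end{equation}
The angular integral of the exponential is $O(|k|^{-1/2})$, so the right side is
integrable over the plane. This proves the statement about $\chi$. It also gives
$W*W\le CW$, where the convolution is taken with $d^2k/(2\pi)^2$.

Suppose $v_1,v_2$ are radial, bounded by $CW$, and of the form
$v_i=Q^{-2}\sum_b\gamma_i(b)e^{iQb}+o(W)$, with finitely many $b$ on
$\im b=2h$. For fixed $\vec k$, $|\vec Q-\vec k|=Q-k_1+o(1)$. Dominated
convergence, applied with (\ref{dom}) in each of the two half planes, shows that
$v_1*v_2$ has the same form, with coefficients
$\gamma_1\hat v_2+\gamma_2\hat v_1$. By induction $v^{*n}$ has coefficients
$n\gamma\hat v^{\,n-1}$, where $\gamma$ is read off from (\ref{born}) and
(\ref{main}). Now $T=\sum_{n\ge1}(-i)^{n-1}v^{*n}/n!$ and $|v^{*n}|\le C^nW$, so
we may sum term by term. The result is (\ref{eik}). Its two extreme frequencies
$\pm2\max c_j$ each come from a single nonzero term. Hence the frequency
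$4\max c_j$ is present in $|T|^2$, and (II) follows. The same proof allows a
bounded diffractive term which is $o(W)$ to be added to $v$; only $\chi$ is then
changed.

We turn now to the core. By (I) and (II), a flattening of $d\sigma/dt$ over a
limited range recurs indefinitely even when there is no phase transition. What,
then, does a core produce? Suppose $\zeta=0$ for $r<R$. We keep the factor
$\zeta^2$ in the pion term, which Ref.~5 replaces by $f_\pi^2$. Inside the core,
$\theta$ enters (\ref{action}) only through $N$, which is an increasing function
of $\theta$ and can be varied freely. This gives $w'=0$ there. Variation of $w$
gives, for all $r$,
\begin{equation}
q+N=P,\qquad P(r)=m^2\int_0^r s^2w(s)\,ds. \label{gauss}
\end{equation}
So $B$ has a constant value $B_0$ in the core. We call the core {\em sharp} if
$\zeta=f_\pi$ for all $r>R$. Then (\ref{ode}) holds outside, with the natural
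boundary condition $\theta'(R)=0$, and $N$ may jump at $R$. Let $\nu$ be the
baryon number carried by this jump.

\medskip\noindent
(III) {\em If $\zeta$ vanishes for $r<R$, a solution of baryon number one cannot
have $F=O(e^{-\delta Q})$ for any $\delta>0$. For a finite energy solution with
a sharp core, $\nu$ and $B_0$ are not both zero, and as $Q\to\infty$
\begin{equation}
F(Q)=\nu\,\frac{\sin QR}{QR}-4\pi B_0R\,\frac{\cos QR}{Q^2}+O(Q^{-3}).
\label{step}
\end{equation}}

Indeed, an exponential bound would make $B$ real analytic in all space, by
Fourier inversion. It would then be constant everywhere, and its integral could
not be one. In (\ref{step}) the first two terms come from the jump and from the
uniform ball. The exterior contributes $(2/\pi Q)\int_R^\infty u\sin Qr\,dr$.
Here $u(R)=0$, and $u',u''$ are integrable by $(*)$ and Cauchy's estimates. Two
integrations by parts show that this term is $O(Q^{-3})$. If $\nu=B_0=0$, then
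$\theta(R)=\theta'(R)=0$, and (\ref{ode}) forces $\theta\equiv0$. This proves
(III).

Single $\omega$ exchange between sharp cores thus gives
$d\sigma/dt\sim t^{-4}\sin^4QR$, or $t^{-6}\cos^4QR$ if $\nu=0$. Either falls
more slowly than $t^{-10}$, and the spacing $\pi/R$ of the minima measures the
radius. It remains to find where the exponential regime ends. For a small core
this happens long before $Q$ reaches $1/R$.

\medskip\noindent
(IV) {\em For each $R<1$ there is a hedgehog solution of least energy with a
sharp core; let $F_R$ be its form factor. Every sequence $R\to0$ has a
subsequence along which these solutions converge to a soliton. Its central
density $B(0)$ is not zero. If $h$ is its width, then for every $0<h'<h$,
uniformly for $1\le Q\le1/R$,
\begin{equation}
F_R(Q)=2\pi B(0)R^3\left[1+o(1)+O\big(Q^{-2}+Q^2R^2\big)\right]
+O\big(e^{-h'Q}\big). \label{cross}
\end{equation}}

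The proof has four steps. All constants in it are independent of $R$.

(1) {\em Existence and convergence.} Up to a factor, the energy of the pion and
$\omega$ fields is $I_R=D_R+J$, where
\[
D_R=\int_R^\infty\!\Big[\frac{r^2\theta'^2}{2}+\sin^2\theta
+\mu^2r^2(1+\cos\theta)\Big]dr,\quad
J=\max_w\int_0^\infty\!\Big[-Nw'-\frac{r^2}{2}(w'^2+m^2w^2)\Big]dr.
\]
This elimination of $w$ is that of Gudnason and Speight$^{9)}$. We minimize over
$N/r\in L^2(0,\infty)$ with $\theta(\infty)=\pi$. The functional $J$ is a bounded
positive quadratic form in $N/r$, hence weakly lower semicontinuous. The
maximizing $w$ obeys (\ref{gauss}), and $J=\frac12\int r^2(w'^2+m^2w^2)dr$. When
$I_R$ is bounded, Schwarz's inequality and (\ref{gauss}) give
\begin{equation}
|\theta-\pi|\le Cr^{-1/2}\ \ (r\ge R),\qquad |w|\le Cr^{-1/2},\qquad
|P|\le Cr^{5/2},\qquad \int_0^\infty\frac{N^2}{r^2}dr\le C. \label{en}
\end{equation}
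The direct method then yields a minimizer $\theta_R$. A fixed trial function
bounds its energy uniformly in $R$. Along a subsequence, $N_R/r$ converges
weakly and $(\theta_R,w_R)\to(\theta,w)$ locally uniformly for $r>0$. By
(\ref{ode}) and (\ref{gauss}), the derivatives converge too, and the limit
solves the same equations.

Lower semicontinuity gives $I_0[\theta]<\infty$, and minimality gives
$I_R[\theta_R]\le I_0[\theta]$. Applying lower semicontinuity to $D_\rho+J$, we
find
\[
\limsup_{R\to0}\int_R^\rho\tfrac12r^2\theta_R'^2\,dr\le
D_0[\theta]-D_\rho[\theta],
\]
which tends to zero with $\rho$. By (\ref{en}) and Schwarz's inequality, the
total variation of $\int_0^{\theta_R}N\,d\theta$ on $[R,\rho]$ is then small.
Also, $N_R^2\le C\rho$ at some point of $[\rho/2,\rho]$. Hence $|\theta_R|$ is as
small as we wish on $[R,\rho]$, once $\rho$, and then $R$, are small enough.

(2) {\em Bounds near the center.} We drop the index $R$ in this step. On
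$[R,\rho]$,
\begin{equation}
p'-2\theta=(\sin2\theta-2\theta)-\mu^2r^2\sin\theta
+\frac{(N-P)\sin^2\theta}{r^2}. \label{inner}
\end{equation}
Since $N$ has the sign of $\theta$, smallness of $\theta$ and (\ref{en}) imply
$\theta p'\ge0$. So $(\theta p)'\ge0$, and $p(R)=0$ gives $\theta\theta'\ge0$.
Moreover $\theta(R)\ne0$, as in (III). Thus $x_1=\frac13(2\theta/r+\theta')$ has
the fixed sign of $\theta$, with $|\theta|\le\frac32r|x_1|$ and
$|\theta'|\le3|x_1|$. Now $x_1'=(p'-2\theta)/3r^2$. Dropping the term in $N$,
which has the favorable sign, we get
\[
(\ln|x_1|)'\ge-C(\theta^2+r^{1/2})/r.
\]
Integrating inward from $\rho$ gives first $|x_1|\le Cr^{-1/2}$, because $\theta$
is small. Then $\theta^2\le Cr$, and a second integration gives $|x_1|\le C$. By
(\ref{gauss}), $w'$ is now bounded. Hence so are $w$ and $P/r^3$.

(3) {\em Comparison with a regular solution.} Put
\[
x=(x_1,w),\qquad y=\Big(\tfrac13(\theta/r-\theta'),\ P/r^3-\tfrac13m^2w\Big),
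\]
so that $\theta=r(x_1+y_1)$ and $\theta'=x_1-2y_1$. These variables are bounded
on $[R,\rho]$ by step (2). Equations (\ref{gauss}) and (\ref{inner}) take the
form
\begin{equation}
rx'=r^2\Psi_1(r^2,x,y),\qquad ry'=-3y+r^2\Psi_2(r^2,x,y), \label{nf}
\end{equation}
with entire $\Psi_i$, real for real arguments. For small $r$, the integrated
equations $x=x(0)+\int_0^rs\Psi_1ds$, $y=r^{-3}\int_0^rs^4\Psi_2ds$ define a
contraction. So each $x(0)$ determines a unique solution holomorphic in $r^2$,
which depends holomorphically on $x(0)$. We call these solutions regular. The map
$x(0)\mapsto x(r)$ is close to the identity. After decreasing $\rho$, the regular
solutions therefore fill a holomorphic graph $y=r^2G(r^2,x)$, for $|r|\le\rho$
and $x$ in any prescribed ball. This graph is invariant, so $\xi=y-r^2G$ obeys
\begin{equation}
(r^3\xi)'=O\big(|r|\,|r^3\xi|\big) \label{xi}
\end{equation}
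along any bounded solution.

For the limit $(\theta,w)$ we have $r^3\xi\to0$ as $r\to0$, hence $\xi\equiv0$.
The limit is regular, and so it is a soliton. Its slope $\alpha=\theta'(0)$ is not
zero, since otherwise $\theta\equiv0$ by uniqueness. Thus
$B(0)=\alpha^3/2\pi^2\ne0$.

By (\ref{nf}), $\theta_R$ continues along circular arcs to $R\le|r|\le\rho$,
$0\le\arg r\le\pi/2$, with $x$ and $y$ bounded. Let $\alpha_R=x_1(R)$. Since
$x'=O(r)$, we have $\alpha_R\to\alpha$. The boundary condition gives
$y_1(R)=\alpha_R/2$, and (\ref{xi}) then gives
\[
\xi=O(R^3/|r|^3),\qquad r^3\xi_1=\tfrac12\alpha_RR^3+O(R^3|r|^2).
\]
Let $\theta^\circ$ be the real regular solution with the same $x$ as $\theta_R$
at $r=\rho$. Then $|(x-x^\circ)'|\le C|r|(|x-x^\circ|+|\xi|)$. Integrating inward
and then along arcs, we get $x-x^\circ=O(R^3/|r|)$. Hence, in the quarter
annulus,
\[
\theta^\circ=\alpha_Rr+O(|r|^3),\qquad
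\theta_R-\theta^\circ=\frac{\alpha_RR^3}{2r^2}+O(R^3).
\]
The same formulas hold after differentiation, with errors $O(|r|^2)$ and
$O(R^3/|r|)$. As $N=\frac13\theta^3+O(\theta^5)$, it follows that
\begin{equation}
N_R=N^\circ+N_*+\tilde N,\qquad
N_*=\frac{\alpha_R^3}{3}\Big[\Big(r+\frac{R^3}{2r^2}\Big)^3-r^3\Big],
\label{split}
\end{equation}
where $\tilde N=O(R^3|r|^2)$ and $\tilde N'=O(R^3|r|)$.

(4) {\em The transform.} We may take $\rho<h'$. The data of $\theta_R$ and of
$\theta^\circ$ at $r=\rho$ tend to those of the soliton. By (\ref{en}) and the
energy bound, $(*)$ holds uniformly in $R$. By continuous dependence, $\theta_R$
is then holomorphic for $\re r\ge0$, $0\le\im r\le h'$, $|r|\ge R$, and
$\int|u|\,|dr|$ is bounded on the upper edge of this region. Likewise
$\theta^\circ$ continues along $[i\rho,ih']$, where its data differ from those of
$\theta_R$ by $O(R^3)$. So the bound on $\tilde N'$ holds on all of $[iR,ih']$.
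Write
\[
\frac\pi2F_R=\int_{[0,R]}j_0(Qr)\,dN_R+\im\int_R^\infty\frac{e^{iQr}}{Qr}N_R'\,dr.
\]
The total variation of $N_R$ on $[0,R]$, jump included, is $O(R^3)$. So the first
term is $N_R(R+)+O(Q^2R^5)$. In the second we deform the path into the arc from
$R$ to $iR$, the segment from $iR$ to $ih'$, and the half line $\im r=h'$. The
half line gives $O(e^{-h'Q})$. On the arc and the segment we insert
(\ref{split}) and treat its three terms in turn.

The function $N^{\circ\prime}/r$ is holomorphic at the origin, so for this term
the path may run from $R$ to $0$ and then to $ih'$. The imaginary axis contributes
a real number, because $N^{\circ\prime}$ is even and real on the real axis. The
first term therefore gives $-N^\circ(R)+O(Q^2R^5)$. The function $N_*'$ is
rational and $O(R^6/|r|^4)$. For it we return to the real axis, at a cost
$O(e^{-h'Q})$, and obtain $N_*(\infty)-N_*(R)+O(Q^2R^5)$. Finally, $\tilde N'$
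gives $O(R^4/Q)$ on the arc and $O(R^3/Q^2)$ on the segment. When we add these
pieces, the values at $R$ cancel up to $\tilde N(R)=O(R^5)$. The leading term left
is $N_*(\infty)=\frac12\alpha_R^3R^3$, and $\alpha^3/\pi=2\pi B(0)$. This proves
(IV).

A small core is thus seen as a point charge, equal to $3/2$ times the baryon
number which its volume contains in the unperturbed soliton. Restoring units, let
\begin{equation}
Q_c=\frac3h\ln\frac\ell R=\frac{12}{a}\ln\frac\ell R. \label{Qc}
\end{equation}
For $1/\ell\le Q\le Q_c$, Eq.~(\ref{cross}) gives the Orear bound
$|F_R|\le Ce^{-h'Q}$ for every $h'<h$. For $Q\ge(1+\delta)Q_c$, with $\delta>0$
fixed and $QR\to0$, the point charge dominates, and single $\omega$ exchange gives
\begin{equation}
\frac{d\sigma}{dt}=\frac{4\pi^3g^4B^4(0)\,R^{12}}{t^2}\,[1+o(1)]. \label{ruth}
\end{equation}
At fixed $R$ this is eventually replaced by the oscillating power law of
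(III). The crossover grows only logarithmically as the core shrinks, so it cannot
be identified with $1/R$.

The scope of these results should be kept in mind. They are exact statements about
the hedgehog model (\ref{action}) with the static form factor (\ref{born}). That
form factor is controlled when $Q$ is small compared with the soliton mass, as it
is for a large number of colors. At physical masses and $Q$ of a few GeV, recoil
can alter it$^{8,15)}$, and its use is an assumption which we share with Ref.~5.
We have not included the effect of $\rho$ and $a_1$ on the profile, derived
$\zeta(r)$ from the quark sector, computed the $r_j$, or fitted data.

To sum up, the exponential fall-off and its termination by a chirally restored
core both follow from the field equations, with no form factor chosen by hand and
no appeal to perturbative QCD. A uniform condensate gives the Orear law
(\ref{orear}), or (\ref{eik}) after rescattering. Its oscillations are undamped,
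like those of Ref.~3 and unlike those of Ref.~2, whose authors note that undamped
oscillations had not been observed. Their absence over a wide range of large
$|t|$ would count against this model. A flattening of a few data points does not
by itself show a phase transition. The signal of a core is a departure from the
exponential that persists, and for a small sharp core its onset and height are
given by (\ref{Qc}) and (\ref{ruth}).

\begin{center}
\Large References
\end{center}
\noindent
1. J. Orear, {\em Phys. Lett.} {\bf 13} (1964) 190.\\
2. I.V. Andreev and I.M. Dremin, {\em JETP Lett.} {\bf 6} (1967) 262;
I.M. Dremin and V.A. Nechitailo, arXiv:1202.2016. The remark on undamped
oscillations is in the second paper.\\
3. A.A. Anselm and I.T. Dyatlov, {\em Phys. Lett.} {\bf B 24} (1967) 479.\\
4. M.M. Islam, {\em Probing Nucleon Structure via High Energy Elastic
Scattering}, UCONN-95-06, VI$^{th}$ Blois Workshop (1995).\\
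5. G.W. Heines and M.M. Islam, {\em Nuovo Cimento} {\bf A 61} (1981) 149;
M.M. Islam, R.J. Luddy, and A.V. Prokudin, hep-ph/0508200, Secs.~2 and 3.\\
6. U.-G. Meissner, N. Kaiser, and W. Weise, {\em Nucl. Phys.} {\bf A 466} (1987)
685; G. Holzwarth, hep-ph/9606336 and hep-ph/0511194.\\
7. See, for example, C. Adam, C. Naya, and T. Winyard, arXiv:2611.18842;
T. Fischbacher and R. Zwicky, arXiv:2611.21537.\\
8. X. Ji, {\em Phys. Lett.} {\bf B 254} (1991) 456; C. Papageorgakis and
A.B. Royston, arXiv:1404.0016.\\
9. G.S. Adkins and C.R. Nappi, {\em Phys. Lett.} {\bf B 137} (1984) 251;
S.B. Gudnason and J.M. Speight, {\em JHEP} {\bf 07} (2020) 184.\\
10. C.B. Morrey, {\em Amer. J. Math.} {\bf 80} (1958) 198.\\
11. W.K. Hayman, {\em Meromorphic Functions} (Oxford, 1964), Chs.~2 and 3.\\
12. For auxiliary functions in the study of movable singularities see
A. Hinkkanen and I. Laine, {\em J. Anal. Math.} {\bf 79} (1999) 345, and
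G. Filipuk and R.G. Halburd, {\em J. Math. Phys.} {\bf 50} (2009) 023509. For
rescaling see L. Zalcman, {\em Amer. Math. Monthly} {\bf 82} (1975) 813.\\
13. P. Flajolet and A. Odlyzko, {\em SIAM J. Discrete Math.} {\bf 3} (1990) 216.\\
14. J. Chover, P. Ney, and S. Wainger, {\em J. Anal. Math.} {\bf 26} (1973) 255.\\
15. I.V. Melnikov, C. Papageorgakis, and A.B. Royston, arXiv:2007.11028.

\end{document}
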